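# A counterexample to the correspondence between Fano varieties and mutation classes of Laurent polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Fano threefold $X$ with terminal quotient singularities, and two rigid maximally mutable Laurent polynomials $f,g$ with the same period, such that $X$ degenerates to the toric varieties of both. No birational map of the torus takes $f$ to $g$. This disproves the conjectured correspondence between $\mathbb Q$-Fano threefolds and mutation classes of Laurent polynomials. It also disproves Corti's conjecture on toric specialisations, for polarisations given by regular functions.

## 1. Introduction

### The conjectures

We work over $\mathbb C$. A *$\mathbb Q$-Fano threefold* is a Fano threefold with $\mathbb Q$-factorial terminal singularities, and "qG" means $\mathbb Q$-Gorenstein. For a Laurent polynomial $\phi$, let $X_\phi$ be the toric variety of the face fan of its Newton polytope. The *period* of $\phi$ is $\pi_\phi(t)=\sum_k \operatorname{CT}(\phi^k)t^k$, where CT is the constant term.

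The programme to classify Fano varieties by mirror symmetry rests on the expectation that a Fano variety determines its Laurent polynomial up to mutation. Coates, Kasprzyk, Pitton and Tveiten made this precise in [CKPT, Conjecture 5.1]. Here is the three-dimensional form, from [CHK, Conjecture 2 and §1.1].

**Conjecture 1.** *Mutation classes of rigid maximally mutable Laurent polynomials (rigid MMLPs) in three variables correspond bijectively to qG-deformation families of $\mathbb Q$-Fano threefolds that admit a toric qG-degeneration. If $\phi$ corresponds to $X$, then $\pi_\phi$ is the regularised quantum period of $X$, and $X$ qG-degenerates to $X_\phi$.*

Corti [Co] proposed a version that does not mention periods.

**Conjecture 2.** *For a generic klt Fano variety there is one polarised cluster variety whose torus charts give all of its toric specialisations.*

As in the remark following the definition of polarisation in [Co], we take a polarisation to be given by a regular function. A torus chart then gives the toric variety of the Newton polytope of that function in the chart. The formal definition in [Co] also allows assignments of polytopes with no relation between charts that are not linked by mutations. We do not consider those.

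### What was known

- Mutation-equivalent polynomials have qG-deformation equivalent toric varieties (Ilten [Il]).
- In dimension two there are exactly ten mutation classes of rigid MMLPs, matching the ten families of del Pezzo surfaces [KNP, CKPT, Lu]. Corti, following Hacking, sketches a proof of Conjecture 2 for surfaces [Co].
- In dimension three, the classes of rigid MMLPs with reflexive Newton polytope match the 98 families of smooth Fano threefolds with $-K$ very ample ([CKPT], building on [ACGK]).
- For a complete intersection in a *fixed* toric variety, Prince [Pr], building on Doran–Harder [DH], proved that the Laurent polynomials from different nef partitions are related by volume-preserving birational maps.

To my knowledge, both conjectures were open in every dimension at least three. See [KP] for a survey of the uniqueness problem.

### Results

Put
$$h=y+5x+2x^2+\frac{(1+x)^5}{xy}.$$
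On $T=(\mathbb C^*)^3$, with coordinates $x,y,u$, define
$$f=h+u\big(y+(1+x)^2\big)+z_f+z_f^{-1},\qquad z_f=xy^2u^5,$$
$$g=h+u\big(2y+(1+x)(3+2x)\big)+u^2y+z_g+z_g^{-1},\qquad z_g=x^{-2}yu^5 .$$

Let $\Sigma$ be the smooth quintic del Pezzo surface, $\sigma\in\operatorname{Aut}\Sigma\cong S_5$ an element of order 5, and $\varepsilon=e^{2\pi i/5}$. Let $\mu_5$ act on $\Sigma\times\mathbb P^1$ by $(p,\zeta)\mapsto(\sigma p,\varepsilon\zeta)$. The quotient has exactly one point of type $\frac15(1,4,1)$ over $\zeta=0$. Let $X$ be its weighted blow-up at that point, with weights $\frac15(1,4,1)$.

**Theorem A.**

1. *No birational self-map of $T$ pulls $g$ back to $f$. In particular, $f$ and $g$ are not mutation equivalent.*
2. *$\pi_f=\pi_g$.*
3. *Both $f$ and $g$ are rigid MMLPs, and the exponents of each generate $\mathbb Z^3$.*
4. *$X$ is a $\mathbb Q$-Fano threefold with cyclic quotient singularities. It qG-degenerates to both $X_f$ and $X_g$.*
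5. *The qG-deformations of $X_f$ and $X_g$ are unobstructed. Every $\mathbb Q$-Fano threefold that qG-degenerates to either of them lies in the deformation family of $X$.*

**Corollary.** *Conjecture 1 is false.*

Indeed, by (3) and (5) the classes of $f$ and $g$ would both correspond to the family of $X$, and by (1) these classes differ. The theorem also shows that the period does not determine the mutation class of a rigid MMLP. Replacing mutations by arbitrary volume-preserving maps, as in [Pr], does not restore uniqueness.

Changing the coefficients does not restore it either. Call a birational map *volume preserving* if it preserves $\omega=d\log x\wedge d\log y\wedge d\log u$ up to a constant.

**Theorem B.** *Let $\phi_1,\phi_2$ be any complex Laurent polynomials with $\operatorname{Newt}\phi_1=\operatorname{Newt}f$ and $\operatorname{Newt}\phi_2=\operatorname{Newt}g$. No volume-preserving birational map pulls $\phi_2$ back to $\phi_1$. Consequently, Conjecture 2 is false in dimension three.*

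**Scope.** The threefold $X$ is singular, and uniqueness for smooth Fano varieties remains open. We do not compute the quantum period of $X$, because the Corollary uses only the degeneration clause of Conjecture 1. If that clause is dropped, then by (1)–(3) a period-preserving bijection could exist only if two different families of $\mathbb Q$-Fano threefolds had the same quantum period.

**The idea.** The automorphism $\sigma$ has two fixed points, which its normaliser exchanges. The equivariant degeneration of $\Sigma$ to $\mathbb P(1,4,5)$ treats these points differently. The action on $\mathbb P^1$ distinguishes them, so one degeneration of $\Sigma$ gives two degenerations of $X$.

The generic fibres of $f$ and $g$ are K3 surfaces related by Mukai's duality [Mu]: an intersection of three quadrics and its discriminant double plane. Madonna and Nikulin [MN] used Picard lattices to decide when such complex K3 surfaces are isomorphic. We use the same kind of obstruction over the field $\mathbb C(\tau)$.

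## 2. The generic fibres are not birational

For $\alpha,\beta\in\mathbb C^*$, define $f_{\alpha,\beta}$ and $g_{\alpha,\beta}$ by replacing $z+z^{-1}$ with $\alpha z+\beta z^{-1}$ in $f$ and $g$. Theorem A(1) is a special case of the following.

**Proposition 2.1.** *For any $\alpha,\beta,\alpha',\beta'\in\mathbb C^*$, no $\mathbb C$-automorphism of $\mathbb C(x,y,u)$ maps the subfield $\mathbb C(g_{\alpha',\beta'})$ onto $\mathbb C(f_{\alpha,\beta})$.*

*Proof.* Let $K=\mathbb C(\tau)$. In $\mathbb P^5_K$, with coordinates $x_0,\dots,x_3,p,q$, let $S$ be the common zero locus of
$$\begin{aligned}
Q_1&=px_0+x_2^2-x_1x_3,\\
Q_2&=qx_3+x_1^2-x_0x_2,\\
Q_3&=x_0x_3-x_1x_2+px_0+\alpha p^2+\beta q^2-\tau pq .
\end{aligned}$$

**Step 1: $S$ is a model of the generic fibre of $f_{\alpha,\beta}$.** Let $V=\{Q_1=Q_2=0,\ pq\ne0\}\subset\mathbb P^5_{\mathbb C}$. Setting $q=1$ and eliminating $x_3$ shows that $\mathcal O(V)$ is the localisation at $p$ of the domain
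$$\mathbb C[x_0,x_1,x_2,p]\big/\big(x_0(p-x_1x_2)+x_1^3+x_2^2\big).$$
In this domain $x_0$ is prime, and inverting it gives $\mathbb C[x_0^{\pm1},x_1,x_2]$. By Nagata's criterion, $\mathcal O(V)$ is factorial.

The formulas
$$x_0=\frac{y+(1+x)^2}{uy},\quad x_1=1,\quad x_2=u(1+x),\quad x_3=u^2\big(xy+(1+x)^3\big),\quad p=u^3xy,\quad q=\frac1{u^2y}$$
define a map $T\to V$. It is birational, with inverse $u=x_2-pq$, $x=pq/u$, $y=1/(u^2q)$ in the chart $x_1=1$. Substitution gives
$$\frac{x_0x_3-x_1x_2}{pq}=h+3,\qquad \frac{x_0}{q}=u\big(y+(1+x)^2\big),\qquad \frac pq=z_f .$$
So $S\cap\{pq\neq0\}$ is the generic fibre of the morphism $\tau=f_{\alpha,\beta}+3\colon V\to\mathbb A^1$.

**Step 2: $S$ is a smooth K3 surface.** The quadric $aQ_1+bQ_2$ is nondegenerate if $ab\ne0$. The vertices of $Q_1$ and $Q_2$ are the coordinate points of $q$ and $p$, and they lie on neither $V$ nor $S$. Thus $V$ is smooth, and hence so is $S\cap\{pq\ne0\}$.

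Any other singular geometric point of $S$ has $pq=0$ and lies in the kernel of some $aQ_1+bQ_2+Q_3$. The kernel equations are
$$\begin{array}{ll}
(1)\ \ (a+1)p-bx_2+x_3=0, & (2)\ \ 2bx_1-x_2-ax_3=0,\\
(3)\ \ 2ax_2-x_1-bx_0=0, & (4)\ \ bq-ax_1+x_0=0,\\
(5)\ \ (a+1)x_0+2\alpha p-\tau q=0,\quad & (6)\ \ bx_3+2\beta q-\tau p=0.
\end{array}$$
There are three cases.

- Suppose $p=x_3=0$. Then (6), $Q_1$, $Q_2$ and (4) give in turn $q=x_2=x_1=x_0=0$, which is impossible.
- Suppose $p=0$ and $x_3\neq0$. Then (1) gives $x_3=bx_2$, and $Q_1$ gives $x_1=x_2/b$. Now (2) gives $ab=1$, (3) gives $x_0=a^2x_2$, and (4) gives $q=0$. This contradicts (6).
- Suppose $q=0$ and $p\ne0$. Then (5) gives $(a+1)x_0\ne0$, (4) gives $x_0=ax_1$, and $Q_2$ gives $x_2=x_1/a$. Now (3) gives $ab=1$, (2) gives $x_3=b^2x_1$, and (1) gives $(a+1)p=0$, a contradiction.

So $S$ is a smooth complete intersection of three quadrics.

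**Step 3: no line bundle on $S$ defined over $K$ has square 2.** The open set $S\cap\{pq\ne0\}$ is the spectrum of a localisation of $\mathcal O(V)$, so its Picard group is trivial. Hence $\operatorname{Pic}S$ is generated by the components of $\{pq=0\}$. One component is the twisted cubic $E=S\cap\{p=q=0\}$. We find the others.

On $S\cap\{p=0,q=1\}$, the equation $x_2=0$ would force $x_1=x_3=0$ and then $\beta=0$. So $x_2$ is invertible, and so is $x_1$. With $s=x_2/x_1$, the equations become
$$x_3=s^2x_1,\qquad x_0=(x_1+s^2)/s,\qquad s^3x_1+\beta=0.$$
Similarly $x_1$ and $x_2$ are invertible on $S\cap\{q=0,p=1\}$. With $s=x_1/x_2$, the equations there become
$$x_0=s^2x_2,\qquad x_3=(x_2+s^2)/s,\qquad (s^3+s^2)x_2+\alpha=0.$$
Both curves are reduced and irreducible. So each of the hyperplane sections $p=0$ and $q=0$ is one prime divisor plus a multiple of $E$.

It follows that $\operatorname{Pic}S$ is generated by $E$ and the hyperplane class $L$. Since $L^2=8$, $L\cdot E=3$ and $E^2=-2$,
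$$(mL+nE)^2=2(m+n)(4m-n).$$
The value 2 would require $m+n=4m-n=\pm1$, and hence $5m=\pm2$. This is impossible.

**Step 4: the discriminant double plane.** Let $S'\to\mathbb P^2_K$ be the double cover obtained by taking the square root of $\det(aQ_1+bQ_2+cQ_3)$.

Let $Q$ be a singular member of the net, with projective kernel $\Lambda$, and complete it to a basis $Q,Q',Q''$. As $S$ is smooth, $Q'$ and $Q''$ have no common zero on $\Lambda$. So $\Lambda$ is a point or a line. The leading term of $\det(Q+s'Q'+s''Q'')$ is a nonzero multiple of $\det\big((s'Q'+s''Q'')|_\Lambda\big)$. This is either a nonzero linear form or a binary quadratic form with distinct roots.

The branch sextic therefore has at worst nodes, and the minimal resolution $\widetilde S'$ is a K3 surface over $K$. The pullback of $\mathcal O(1)$ is a line bundle on it of square 2.

**Step 5: $S'$ is a model of the generic fibre of $g_{\alpha,\beta}$.** With $\mathbf x=(x_0,\dots,x_3)^t$, write
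$$aQ_1+bQ_2+Q_3=\tfrac12\mathbf x^tM\mathbf x+(a+1)px_0+bqx_3+\alpha p^2+\beta q^2-\tau pq,$$
$$M=\begin{pmatrix}0&0&-b&1\\0&2b&-1&-a\\-b&-1&2a&0\\1&-a&0&0\end{pmatrix}.$$
Put $\delta=ab-1$. Then $\det M=\delta^2$, and the entries of $\delta^2M^{-1}$ in positions $00$, $03$, $33$ are $-2a^3$, $1-3ab$, $-2b^3$. Completing the square in $\mathbf x$ leaves the binary form
$$\Big(\alpha+\frac{a^3(a+1)^2}{\delta^2}\Big)p^2+\Big(\frac{(a+1)b(3ab-1)}{\delta^2}-\tau\Big)pq+\Big(\beta+\frac{b^5}{\delta^2}\Big)q^2 .$$
The function field of $S'$ is obtained from $K(a,b)$ by adjoining a root $z=p/q$ of this form. Solving for $\tau$ shows that this field is $\mathbb C(a,b,z)$.

Now make the birational change of variables
$$u=1/a,\qquad x=1/\delta,\qquad y=za^5/\delta^2.$$
Then $z=z_g$ and $ab=(1+x)/x$, and we get
$$\tau=\alpha z+\beta z^{-1}+y(1+u)^2+(1+u)(1+x)(3+2x)+\frac{(1+x)^5}{xy}=g_{\alpha,\beta}+3 .$$

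**Conclusion.** An automorphism as in the statement identifies the two ground fields. It gives a birational map from $S$, with parameters $\alpha,\beta$, to $\widetilde S'$, with parameters $\alpha',\beta'$. A birational map of K3 surfaces over a field is an isomorphism. This contradicts Steps 3 and 4. ∎

## 3. The periods agree

We prove Theorem A(2). Square brackets denote coefficients. Put $H=h+3$ and $\theta=y+(1+x)^2$. Then
$$f+3=\Phi+z_f+z_f^{-1},\qquad \Phi=H+u\theta,$$
$$g+3=\Psi+z_g+z_g^{-1},\qquad \Psi=(1+u)\,H\big(x,(1+u)y\big).$$
Neither $\Phi$ nor $\Psi$ involves negative powers of $u$. So it suffices to prove $[z_f^m]\Phi^k=[z_g^m]\Psi^k$ for all $m,k\ge0$. We have
$$[z_f^m]\Phi^k=\binom{k}{5m}[x^my^{2m}]\,H^{k-5m}\theta^{5m},\qquad [z_g^m]\Psi^k=\binom{k+m}{5m}[x^{-2m}y^m]\,H^k .$$
Both vanish if $k<5m$. For the second, this is because $j-2i\le1$ for every monomial $x^iy^j$ of $H$. So write $k=5m+n$ with $n\geq 0$. We must show
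$$\binom{5m+n}{5m}I=\binom{6m+n}{5m}J,\tag{3.1}$$
where
$$I=\operatorname{CT}\Big(H^n\Big(\frac{\theta^5}{xy^2}\Big)^m\Big),\qquad J=\operatorname{CT}\Big(H^{5m+n}\Big(\frac{x^2}{y}\Big)^m\Big).$$

Substitute successively $y=(1+x)^2Y$, $x=\xi/(1+Y)$ and $Y=(1+\xi)\eta$. Each substitution preserves the logarithmic volume form, and $x/\xi$ and $y/\eta$ are holomorphic units at $\xi=\eta=0$. Constant terms are integrals over a small torus, so they may be computed in $\xi,\eta$. One finds
$$H=\frac{(1+\xi)(1+\eta)\big(1+\xi(1+\eta)\big)}{\xi\eta},\quad \frac{\theta^5}{xy^2}=\frac{(1+\xi)^4(1+\eta)^6}{\xi\eta^2},\quad \frac{x^2}{y}=\frac{\xi^2}{\eta(1+\xi)^3(1+\eta)^2}.$$
Expanding the power of $1+\xi(1+\eta)$ gives
$$I=\sum_{j=0}^n\binom nj\binom{4m+n}{m+n-j}\binom{6m+n+j}{2m+n}=\binom{4m+n}{3m}\binom{6m+n}{4m}F_I,$$
$$J=\sum_{j=0}^n\binom{5m+n}{3m+j}\binom{2m+n}{n-j}\binom{6m+n+j}{j}=\binom{5m+n}{3m}\binom{2m+n}{n}F_J,$$
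where
$$F_I={}_3F_2\!\left({-n,\ 6m+n+1,\ -m-n\atop 3m+1,\ 4m+1};1\right),\qquad F_J={}_3F_2\!\left({-n,\ 6m+n+1,\ -2m-n\atop 3m+1,\ 2m+1};1\right).$$

Sheppard's transformation [AAR, Corollary 3.3.4] states, with $(a)_n$ the rising factorial, that
$${}_3F_2\!\left({-n,a,b\atop d,e};1\right)=\frac{(d-a)_n(e-a)_n}{(d)_n(e)_n}\,{}_3F_2\!\left({-n,\ a,\ a+b-n-d-e+1\atop a-n-d+1,\ a-n-e+1};1\right).$$
Applied to $F_I$, it gives $F_I=\frac{(2m+1)_n}{(4m+1)_n}F_J$. Both sides of (3.1) are therefore equal to
$$\frac{(5m+n)!\,(6m+n)!}{n!\,(m+n)!\,(2m)!\,(3m)!\,(5m)!}\,F_J .\qquad∎$$

## 4. The Newton polytopes and their mutations

Let $w$ be a primitive linear form on $\mathbb Z^3$, and let $G$ be a $w$-homogeneous Laurent polynomial that is not a monomial. We consider $G$ up to units, so we may take it to have degree zero. A Laurent polynomial $\phi=\sum\phi_k$, graded by $w$, *admits the mutation* $(w,G)$ if $G^k$ divides $\phi_{-k}$ for all $k>0$. The mutated polynomial is $\sum G^k\phi_k$.

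Write $(i,j,r)$ for the exponent of $x^iy^ju^r$. Put
$$v_1=(4,-1,0),\qquad v_2=(-1,-1,0),\qquad v_3=(0,1,0),$$
so that $v_1+4v_2+5v_3=0$. Define vectors $e,v_0$, linear forms $A,B$ and a polynomial $F$ as follows.

| | $e$ | $v_0$ | $A$ | $B$ | $F$ |
|---|---|---|---|---|---|
| $f$ | $(1,2,5)$ | $(0,1,1)=\frac15(v_2+4v_3+e)$ | $i+2j-r$ | $2r-5j$ | $x^2+y$ |
| $g$ | $(-2,1,5)$ | $(0,1,2)=\frac15(v_1+4v_3+2e)$ | $i+2j$ | $r-5j$ | $x^2+y+uy$ |

In both cases $A(e)=B(e)=0$. The bipyramid $\operatorname{conv}(v_1,v_2,v_3,\pm e)$ is given by the six inequalities
$$\ell\pm r/5\le1,\qquad \ell\in\{A/2,\ B/5,\ -2A-B\}.$$
At $v_0$ the three forms $\ell$ take the values $(\frac12,-\frac35,1)$ for $f$ and $(1,-\frac35,-1)$ for $g$. So $v_0$ violates exactly one inequality and satisfies the other five strictly.

The other exponents of $f$ and $g$ lie in the bipyramid, except for those of $ux^2$ and $uy$ in $g$. These two are the midpoints of $v_0v_1$ and $v_0v_3$. Hence the Newton polytopes $P_f$ and $P_g$ are simplicial, with vertices $v_0,v_1,v_2,v_3,\pm e$. In each case the face fan is the star subdivision at $v_0$ of the face fan of the bipyramid.

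Of the twelve edges, those of lattice length greater than one are:

- $v_1v_2$, of length 5;
- $v_1v_3$, of length 2;
- for $P_g$ only, $v_0v_1$ and $v_0v_3$, of length 2.

Both $f$ and $g$ admit the mutations $(-A,F)$ and $(-B,1+x)$. Indeed, their parts of positive degree are as follows.

| | $A=2$ | $A=1$ | $B=5$ | other $B>0$ |
|---|---|---|---|---|
| $f$ | $F^2/y$ | $(5x/y+u)F$ | $(1+x)^5/xy$ | $u(1+x)^2$, at $B=2$ |
| $g$ | $F^2/y$ | $5xF/y$ | $(1+x)^5/xy$ | $u(1+x)(3+2x)$, at $B=1$ |

**Lemma 4.1.** *Let $\phi$ be a complex Laurent polynomial with Newton polytope $P\in\{P_f,P_g\}$. Its mutations are the following, and all their factors are irreducible.*

(a) *There are exactly three with $\min_Pw=-1$. Their factors are the restrictions of $\phi$ to the faces where $w=-1$. For $P_f$, these faces contain no lattice points except vertices.*

(b) *There is at most one with $w=-B$. Its factor has the form $1+cx$.*

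(c) *There is at most one with $w=-A$. Its factor has the same monomials as $F$.*

*Proof.* Let $(w,G)$ be a mutation of $\phi$. Put $-k=\min_Pw$, and let $\Gamma$ be the face where the minimum is attained.

Suppose $k=1$. The inequalities at $v_1,v_2,v_3$ force the first two coordinates of $w$ to be one of
$$(0,0),\ (0,1),\ (1,0),\ (0,-1),\ (1,-1),\ (2,-1).$$
The condition $|w(e)|\le1$ then leaves the following weights and faces.

- For $P_f$: $(1,0,0)$, $(1,-1,0)$, $(2,-1,0)$, with faces $[v_2,-e]$, $[v_0,v_3,e]$, $[v_0,v_2,v_3]$.
- For $P_g$: $(0,1,0)$, $(0,-1,0)$, $(2,-1,1)$, with faces $[v_1,v_2,-e]$, $[v_0,v_3,e]$, $[v_2,v_3]$.

Minkowski summands of a simplex are homothetic to it. Each listed face is a simplex with an edge of lattice length one, so the restriction of $\phi$ to it is irreducible. The three faces of $P_f$ are unimodular simplices. This proves (a).

Suppose $k\ge2$. Then $k\operatorname{Newt}G$ is a Minkowski summand of $\Gamma$, so every edge of $\Gamma$ has length at least $k$. Thus $\Gamma$ is either one of the long edges listed above or the facet $[v_0,v_1,v_3]$ of $P_g$. In the latter case $w=-A$.

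If $\Gamma$ is an edge, then $G$ is supported on a line parallel to $\Gamma$. It divides the restriction of $\phi$ to every parallel line on which $w<0$. So $w(v)\ge0$ for every vertex $v$ at which such a parallel line meets $P$ in a single point. We apply this as follows.

- Let $\Gamma$ be $v_1v_2$ or $v_1v_3$. The form $r$ is constant on $\Gamma$ and has its extrema on $P$ only at $\pm e$. So $w(e)=0$, and $w=-B$ or $w=-A$ respectively.
- Let $\Gamma=v_0v_1\subset P_g$. The same argument with the form $i+2r$ gives $w=-A$. The face of $-A$ is larger than $\Gamma$, so this case does not occur.
- Let $\Gamma=v_0v_3\subset P_g$. The form $i$ is constant on $\Gamma$ and has its extrema only at $v_1$ and $e$. So $w(v_1+2e)\ge0$. But $v_1+2e=(0,1,10)$ lies on the line through $\Gamma$, a contradiction.

For $w=-B$ we have $k=5$, and for $w=-A$ we have $k=2$. In both cases $\Gamma$ is $k$ times a unimodular simplex. So the restriction of $\phi$ to $\Gamma$ is $G^k$ up to a unit, which gives (b) and (c). ∎

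**Lemma 4.2.** *Suppose $\phi$ as in Lemma 4.1 has five mutations. After rescaling $x,y,u$, it equals $\kappa f_{\alpha,\beta}+\kappa'$ or $\kappa g_{\alpha,\beta}+\kappa'$ respectively, with $\kappa\ne0$. If $\phi$ has constant term zero, and $\phi$ and its factors have all vertex coefficients equal to $1$, then $\phi=f$ or $\phi=g$.*

*Proof.* Rescale the variables so that the factors in (b) and (c) are $1+x$ and $F$. For $P_f$, also rescale $u$ so that $y$ and $uy$ have equal coefficients. Divide $\phi$ by its coefficient at $v_1$. Under the hypotheses of the last sentence of the lemma, none of these changes is needed.

Now $\phi$ agrees with $f$, or with $g$, on the faces $A=2$ and $B=5$. It also agrees on the face $2A+B=-1$, whose only lattice points are vertices. Choose $\alpha,\beta,\kappa'$ to match the coefficients at $e,-e,0$, and let $d$ be the difference between $\phi$ and the asserted expression. Then $d$ satisfies both divisibility conditions and is supported in the region
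$$A\le1,\qquad B\le4,\qquad 2A+B\ge0.$$

If the part of $d$ with $B=k>0$ is nonzero, its $A$-values span an interval of length at least $k$, because $(1+x)^k$ divides it. For $B=4$ we have $-2\le A\le1$, and for $B=3$ we have $-1\le A\le1$. So these two parts vanish.

The part with $A=1$ now has $-2\le B\le2$. It is divisible by $F$, whose $B$-values span an interval of length 5, so it vanishes.

The parts with $B=2$ and $B=1$ now have $-1\le A\le0$ and $A=0$ respectively, so they vanish too. What remains has $A=B=0$, so it is supported on $\{0,\pm e\}$. Hence $d=0$. ∎

**Proof of Theorem A(3).** The polynomials $f$ and $g$ satisfy the conventions of [CKPT]. They have non-negative integer coefficients, zero constant term, and primitive vertices with coefficient 1. The monomials $x,y,u$ occur in each, so the exponents generate $\mathbb Z^3$.

By [CHK, Proposition 8], such a polynomial is a rigid MMLP if it is the only polynomial with its Newton polytope, vertex coefficients 1 and constant term 0 that admits all its mutations. Lemma 4.2 verifies this. In fact, the two lemmas show that every other such polynomial has strictly fewer mutations with normalised factors. ∎

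## 5. Two toric degenerations of one threefold

We prove Theorem A(4).

The weighted blow-up of a point $\frac15(1,4,1)$ with weights $\frac15(1,4,1)$ is its *Kawamata blow-up* [Ka]. It does not depend on the choice of eigencoordinates, because an eigenfunction of character $\varepsilon^a$, for $0<a<5$, has weight at least $a/5$. It can therefore be performed in families. Its exceptional divisor is $\mathbb P(1,4,1)$, along which the blow-up has one singular point, of the terminal type $\frac14(1,3,1)$.

Consider the surfaces
$$\Sigma_s=\{y_3^2=y_1y_5+sy_2^3\}\subset\mathbb P(1,2,3,5),\qquad \sigma(y_1,y_2,y_3,y_5)=(\varepsilon y_1,y_2,y_3,\varepsilon^{-1}y_5).$$
For $s\ne0$ they are all equivariantly isomorphic to $\Sigma_1$. This is a quintic del Pezzo surface whose only singularity is an $A_4$ point at $o=(0:0:0:1)$. Besides $o$, the fixed points of $\sigma$ on $\Sigma_1$ are:

- $p_1=(1:0:0:0)$, with weights $(3,2)$ in the local coordinates $(y_2,y_3)$;
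- $p_2=(0:1:1:0)$, with weights $(1,4)$ in the local coordinates $(y_1,y_5)$.

**Lemma 5.1.** *The surface $\Sigma_1$ has a $\sigma$-equivariant smoothing over a smooth curve. The fixed points on a nearby fibre are exactly the deformations of $p_1$ and $p_2$.*

*Proof.* The chart $y_5\neq0$ is $U=\{\xi_2\xi_3=\xi_1^5\}$, where
$$\xi_1=y_2y_3/y_5,\qquad \xi_2=y_2^5/y_5^2,\qquad \xi_3=y_3^5/y_5^3.$$
The function $\xi_a$ has $\sigma$-weight $a$. So the class in $T^1_U$ of the smoothing $\xi_2\xi_3=\xi_1^5+t$ is invariant.

Embed $\Sigma_1$ anticanonically in $\mathbb P^5$, with normal sheaf $\mathcal N$. We have $H^2(T_{\Sigma_1})=0$ by [HP, Proposition 3.1 and its proof], and $H^1(T_{\mathbb P^5}|_{\Sigma_1})=0$ by the Euler sequence. The exact sequence
$$0\to T_{\Sigma_1}\to T_{\mathbb P^5}|_{\Sigma_1}\to\mathcal N\to T^1_U\to0$$
then shows that $H^1(\mathcal N)=0$ and that $H^0(\mathcal N)\to T^1_U$ is surjective.

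So the Hilbert scheme is smooth at $[\Sigma_1]$. Its $\sigma$-fixed locus is also smooth there, with tangent space $H^0(\mathcal N)^\sigma$. Choose a smooth curve in this fixed locus whose tangent vector maps to the class above. Near the central fibre, the total space of the resulting family is smooth, so the nearby fibres are smooth. The tangent weights of the total space at $o$ are $1,2,3$, so $o$ is an isolated fixed point of the total space. ∎

The smooth quintic del Pezzo surface is unique, and all elements of order 5 in $S_5$ are conjugate. So the nearby fibres are isomorphic to $(\Sigma,\sigma)$, and $\sigma$ has two fixed points on $\Sigma$, with weights $(1,4)$ and $(3,2)$. Hence $X$ is well defined. It has only terminal cyclic quotient singularities, and so it is $\mathbb Q$-factorial.

For a surface $\Sigma'$ with an action of $\sigma$, put
$$Y_k(\Sigma')=(\Sigma'\times\mathbb P^1)/\langle(\sigma,\varepsilon^k)\rangle,\qquad k\in\{1,3\}.$$
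Since $(\sigma,\varepsilon^3)^2=(\sigma^2,\varepsilon)$ and $\sigma^2$ is conjugate to $\sigma$, there is an isomorphism $Y_3(\Sigma)\cong Y_1(\Sigma)$ over $\mathbb P^1/\mu_5$. So **for both values of $k$**, $X$ is the Kawamata blow-up of $Y_k(\Sigma)$ at its unique point of type $\frac15(1,4,1)$ over $\zeta=0$.

On $Y_k(\Sigma_1)$ the corresponding point is $(p_2,0)$ if $k=1$. It is $(p_1,0)$ if $k=3$, because $(3,2,3)\equiv3\cdot(1,4,1)\pmod 5$. Let $X_k$ be the Kawamata blow-up of $Y_k(\Sigma_1)$ at this point. By Lemma 5.1, $X$ has qG-degenerations to both $X_1$ and $X_3$.

Now let $s\to0$. We have $\Sigma_0=\mathbb P(1,4,5)$ through
$$(y_1,y_2,y_3,y_5)=(t_1^2,\ t_2,\ t_1t_3,\ t_3^2),$$
and $\sigma$ acts on $(t_1,t_2,t_3)$ with weights $(3,0,2)$. So $Y_k(\Sigma_0)$ is the toric variety of the face fan of the bipyramid $\operatorname{conv}(v_1,v_2,v_3,\pm e)$. Its lattice is generated by these vertices and $\frac15(3v_1+2v_3+ke)$.

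Use the vector $e$ of $f$ when $k=3$, and that of $g$ when $k=1$. The extra generator is then $(3,1,3)$ or $(2,0,1)$ respectively. In both cases the lattice is $\mathbb Z^3$.

**The case $k=3$.** The family $\Sigma_s$ is equivariantly trivial on the chart $y_1\ne0$. Blow up the section $(p_1,0)$ of the family $Y_3(\Sigma_s)$. The general fibre is $X_3$. The special fibre is the star subdivision at $\frac15(v_2+4v_3+e)=v_0$, which is $X_f$.

**The case $k=1$.** The chart $y_2\ne0$ of $\Sigma_s$ is $\{y_3^2=y_1y_5+s\}/\pm1$, where $-1$ negates $y_1,y_3,y_5$. Let $W$ be the Kawamata blow-up of $(\mathbb A^2_{y_1,y_5}\times\mathbb P^1)/\mu_5$ at $y_1=y_5=\zeta=0$. Replace the corresponding chart of the family $Y_1(\Sigma_s)$ by
$$\big(\{y_3^2=y_1y_5+s\}\subset W\times\mathbb A^1_{y_3}\times\mathbb A^1_s\big)\big/\pm1 .$$
This is a projective modification, with centre the closed curve $y_1=y_5=\zeta=0$. The hypersurface is isomorphic to $W\times\mathbb A^1_{y_3}$. So the new total space is flat over $\mathbb A^1_s$ and has only quotient singularities.

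For $s\ne0$, the double cover of $W$ is étale along the exceptional divisor, and $-1$ exchanges the two sheets there. So the fibre is $X_1$.

For $s=0$, the cover is branched along the toric divisor $\operatorname{div}(y_1y_5)$. This divisor is reduced, since $y_1y_5$ has order $\frac15+\frac45=1$ along the exceptional divisor. So the special fibre is normal and toric, with one exceptional divisor over the point $(p_2,0)$. The orders of $(y_1,y_5,\zeta)$ along it are proportional to $(1,4,1)$, so those of $(t_1,t_3,\zeta)$ are proportional to $(1,4,2)$. The special fibre is therefore the star subdivision at $\frac15(v_1+4v_3+2e)=v_0$, which is $X_g$.

We have constructed qG-degenerations
$$X\rightsquigarrow X_3\rightsquigarrow X_f,\qquad X\rightsquigarrow X_1\rightsquigarrow X_g .$$
The varieties $X_f$ and $X_g$ are Fano, and ampleness is an open condition. Hence $X_1$, $X_3$ and $X$ are Fano.

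Let $\mathcal M$ be the stack of qG-families of klt Fano threefolds. It is algebraic and locally of finite type (see [AH]). The points $[X_f]$ and $[X_g]$ lie in the closure of $[X]$. Choosing curves in a smooth atlas gives direct qG-degenerations of $X$ to each of them. ∎

## 6. The toric varieties deform to only one family

We prove Theorem A(5). Let $Z$ be $X_f$ or $X_g$. Define a Deligne–Mumford stack $\mathcal Z$ with coarse space $Z$ by three charts, whose overlaps are smooth varieties.

1. Over $y_1\ne0$, where $Z$ has isolated quotient singularities, take the associated smooth orbifold.
2. Over $y_5\ne0$, take $[(U\times\mathbb P^1)/\mu_5]$.
3. Over $y_2\ne0$, take the stack quotient by $\pm1$ of $\{y_3^2=y_1y_5\}\subset\mathcal W\times\mathbb A^1$. Here $\mathcal W$ is the smooth orbifold associated with $(\mathbb A^2\times\mathbb P^1)/\mu_5$ if $k=3$, and with $W$ if $k=1$.

The stack $\mathcal Z$ has only hypersurface singularities.

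**Reduction to $\mathcal Z$.** The involution $-1$ has only isolated fixed points on the exceptional divisor $\mathbb P(1,4,1)$ of $W$. So the only curve in $\mathcal Z$ with nontrivial generic stabiliser is the strict transform of $y_1=y_3=y_5=0$. Its stabiliser is $\pm1$, which acts nontrivially on the dualising sheaf. Thus, away from finitely many points, $\mathcal Z$ is the canonical covering stack of $Z$.

Deformations of the canonical covering stack are exactly the qG-deformations of $Z$ [AH]. Both stacks are Cohen–Macaulay of dimension three. Removing a closed set along which the depth is at least three does not change infinitesimal deformations ([Sch]; [Ar, Part I, §9]). This statement is étale local, so it applies to these stacks. It therefore suffices to show that $\mathcal Z$ is unobstructed.

As $\mathcal Z$ is a local complete intersection, it is enough to prove
$$H^2(\mathcal Z,T_{\mathcal Z})=0\qquad\text{and}\qquad H^1(\mathcal Z,\mathcal T^1_{\mathcal Z})=0 .$$

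**The first vanishing.** The group equals $H^2(Z,T_Z)$. For each toric prime divisor $D$ and small $\epsilon>0$, the pair $(Z,(1-\epsilon)D)$ is klt and $-K_Z+\epsilon D$ is ample. By Kawamata–Viehweg vanishing, $H^2(\mathcal O_Z(D))=0$. Also $H^3(\mathcal O_Z)=0$. The Euler sequence of the simplicial toric variety $Z$,
$$0\to\mathcal O_Z^{\oplus3}\to\bigoplus_D\mathcal O_Z(D)\to T_Z\to0,$$
now gives $H^2(Z,T_Z)=0$.

**The second vanishing.** The sheaf $\mathcal T^1_{\mathcal Z}$ is a sum of two pieces with disjoint supports, in charts 2 and 3. In chart 2 it is $T^1_U\otimes\mathcal O_{\mathbb P^1}$, which has no $H^1$.

In chart 3 the hypersurface is defined by an invariant function, so $\mathcal T^1$ is the structure sheaf of its Jacobian scheme. This scheme is the reduced singular locus $C$ of the normal crossings divisor $\{y_1y_5=0\}\subset\mathcal W$. If $k=3$, then $C$ is one proper rational orbifold curve. If $k=1$, it consists of three such curves, meeting at one point like the coordinate axes. In both cases $H^1(\mathcal O_C)=0$.

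**Conclusion.** The stack $\mathcal M$ is smooth at $[X_f]$ and $[X_g]$, and hence at their common generisation $[X]$. So all three points lie on one irreducible component $\mathcal C$ and on no other. Every Fano threefold that qG-degenerates to $X_f$ or $X_g$ lies on $\mathcal C$.

Being a $\mathbb Q$-Fano threefold is an open condition (for $\mathbb Q$-factoriality, see [KM, §12.1]). So the $\mathbb Q$-Fano threefolds on $\mathcal C$ form a single irreducible family, and it contains $X$. This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Suppose such a map exists. We then have two tori $T_1,T_2$ with the same function field and, up to a constant, the same form $\omega$. We also have one function $\phi$ that is regular on both tori, with Newton polytope $P_f$ on $T_1$ and $P_g$ on $T_2$.

We use two facts about divisorial valuations of the function field of a torus.

- The valuations along which $\omega$ has a pole are exactly the toric ones.
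- The valuations along which $\omega$ has order zero are the prime divisors of the torus, together with one valuation for each pair $(w,G^k)$ with $G$ irreducible and $k\ge1$ [Co, §2.1].

The valuation attached to $(w,G^k)$ is $\sum\psi_j\mapsto\min_j(kj+\operatorname{ord}_G\psi_j)$, where $\psi_j$ has $w$-degree $j$. So it is non-negative on $\psi$ exactly when $\psi$ admits the mutation $(w,G^k)$.

**Step 1: replace $\phi$ by a polynomial with five mutations.** Let $a_1,a_2,a_3$ be the coefficients of $\phi$ at $v_1,v_2,v_3$ on $T_1$. Choose $c,c'$ with $c^5=a_1/a_2$ and $c'^2=a_1/a_3$. If $\phi$ has a mutation of weight $-B$, choose $c$ so that its factor is $1+cx$. If it has one of weight $-A$, choose $c'$ so that its factor is $y+c'x^2$. Put
$$\psi=\kappa\,f_{\alpha,\beta}\big(cx,\ (c^2/c')y,\ c''u\big),\qquad \kappa=a_3c'/c^2 .$$
The coefficients of $\psi$ at $v_1,v_2,v_3$ are $a_1,a_2,a_3$. Choose $c'',\alpha,\beta$ so that $\psi$ also agrees with $\phi$ at $v_0$ and $\pm e$. By Lemma 4.1, $\psi$ has five mutations on $T_1$, and they include every mutation of $\phi$.

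**Step 2: on $T_2$, $\psi$ is a Laurent polynomial with Newton polytope $P_g$.** Along a prime divisor of $T_2$, the form $\omega$ has order zero and $\phi$ is regular. Such a divisor is therefore either a divisor of $T_1$ or the valuation of a mutation of $\phi$ on $T_1$. In both cases $\psi$ is regular along it. So $\psi$ is regular on $T_2$.

Every toric valuation of $T_2$ is also toric for $T_1$. It takes the same value on $\phi$ and $\psi$, because they have the same Newton polytope on $T_1$. These values determine the Newton polytope on $T_2$, which is therefore $P_g$.

**Step 3: $\psi$ has five mutations on $T_2$.** Let $T_0$ be a common dense open subset of $T_1$ and $T_2$. Let $N_i$ be the number of prime divisors of $T_i$ that miss $T_0$. The group $\mathcal O(T_0)^*/\mathbb C^*$ has rank $3+N_i$, so $N_1=N_2$.

Now count the divisorial valuations along which $\omega$ has order zero and $\psi$ is regular, leaving out the divisors of $T_0$. Counting on $T_1$ gives $N_1+5$. By Lemma 4.1, counting on $T_2$ gives $N_2$ plus the number of mutations of $\psi$ on $T_2$. That number is therefore five.

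By Lemma 4.2, in rescaled coordinates on $T_2$ the function $\psi$ is a non-constant affine function of some $g_{\alpha',\beta'}$. In rescaled coordinates on $T_1$ it is $\kappa f_{\alpha,\beta}$. This contradicts Proposition 2.1 and proves the first assertion.

Finally, the generic member of the component $\mathcal C$ of §6 is a generic klt Fano threefold. It specialises to both $X_f$ and $X_g$. Transition maps between torus charts of a cluster variety are volume preserving [Co, §2.1]. So Conjecture 2 would give a function with Newton polytopes $P_f$ and $P_g$ in two charts related by a volume-preserving map, which we have just excluded. ∎

## References

- **[AAR]** G. Andrews, R. Askey, R. Roy, *Special Functions*, Cambridge University Press, 1999.
- **[ACGK]** M. Akhtar, T. Coates, S. Galkin, A. Kasprzyk, *Minkowski polynomials and mutations*, SIGMA 8 (2012), 094.
- **[AH]** D. Abramovich, B. Hassett, *Stable varieties with a twist*, in Classification of Algebraic Varieties, EMS, 2011.
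- **[Ar]** M. Artin, *Lectures on Deformations of Singularities*, Tata Institute, 1976.
- **[CHK]** T. Coates, L. Heuberger, A. Kasprzyk, *Mirror symmetry, Laurent inversion and the classification of $\mathbb Q$-Fano threefolds*, arXiv:2210.07328.
- **[CKPT]** T. Coates, A. Kasprzyk, G. Pitton, K. Tveiten, *Maximally mutable Laurent polynomials*, Proc. R. Soc. A 477 (2021); arXiv:2107.14253.
- **[Co]** A. Corti, *Cluster varieties and toric specializations of Fano varieties*, arXiv:2304.04141.
- **[DH]** C. Doran, A. Harder, *Toric degenerations and Laurent polynomials related to Givental's Landau–Ginzburg models*, Canad. J. Math. 68 (2016).
- **[HP]** P. Hacking, Y. Prokhorov, *Smoothable del Pezzo surfaces with quotient singularities*, Compos. Math. 146 (2010).
- **[Il]** N. Ilten, *Mutations of Laurent polynomials and flat families with toric fibers*, SIGMA 8 (2012), 047.
- **[Ka]** Y. Kawamata, *Divisorial contractions to 3-dimensional terminal quotient singularities*, in Higher-Dimensional Complex Varieties, de Gruyter, 1996.
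- **[KM]** J. Kollár, S. Mori, *Classification of three-dimensional flips*, J. Amer. Math. Soc. 5 (1992).
- **[KNP]** A. Kasprzyk, B. Nill, T. Prince, *Minimality and mutation-equivalence of polygons*, Forum Math. Sigma 5 (2017).
- **[KP]** A. Kasprzyk, V. Przyjalkowski, *Laurent polynomials in mirror symmetry: why and how?*, arXiv:2112.15339.
- **[Lu]** W. Lutz, *Mirrors to del Pezzo surfaces and the classification of T-polygons*, SIGMA 20 (2024), 095.
- **[MN]** C. Madonna, V. Nikulin, *On a classical correspondence between K3 surfaces*, arXiv:math/0206158.
- **[Mu]** S. Mukai, *Symplectic structure of the moduli space of sheaves on an abelian or K3 surface*, Invent. Math. 77 (1984).
- **[Pr]** T. Prince, *Mutation equivalence of toric Landau–Ginzburg models*, arXiv:2006.01477.
- **[Sch]** M. Schlessinger, *Rigidity of quotient singularities*, Invent. Math. 14 (1971).
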